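# THE HIGGS POLE REGION OF SU(5) SUPERGRAVITY GRAND UNIFICATION REOPENED

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Neutralino annihilation through the light Higgs pole is regarded as excluded in SU(5) supergravity, both by gluino searches and by direct detection. It is shown that the region reappears, with universal soft terms, at scalar masses of order 100 TeV. Threshold corrections at $M_G$ then allow a 60 GeV bino to accompany a multi-TeV gluino. They also turn a phase of about 0.03 in $m_{1/2}$ into a large bino phase. A solution is constructed which satisfies coupling unification, radiative breaking, the Higgs mass, the relic density, and the present proton decay, collider, direct detection and electric dipole moment bounds.

## 1. INTRODUCTION

Supergravity grand unification [1] describes the superpartner spectrum in terms of a scalar mass $m_0$, a gaugino mass $m_{1/2}$, a cubic parameter $A_0$ and $\tan\beta$. With gauge group SU(5) these are restricted both by $p\to\bar\nu K^+$ and by the relic density of the lightest neutralino $\tilde Z_1$. Arnowitt and Nath [2] found that the two restrictions are compatible on a thin shell in parameter space, where $2m_{\tilde Z_1}\simeq m_h$ and the annihilation is resonant [3]. They required $\Omega h^2<1$, and their spectrum obeys

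$$m_{\tilde g}\simeq(6-8)\,m_{\tilde Z_1}.\tag{1}$$

That shell is now excluded. For $m_h=125$ GeV, Eq. (1) gives $m_{\tilde g}\lesssim500$ GeV, while the LHC limit is about 2.4 TeV [4]. The other requirements have tightened to $\tau(p\to\bar\nu K^+)>5.9\times10^{33}$ yr [5] and $\Omega h^2=0.120$ [6]. Recent analyses of the universal SU(5) model accordingly use heavy neutralinos, on the stop coannihilation or focus point strips, and invoke Planck suppressed operators [7,8]. Even with independent, real gaugino masses, Ref. [9] finds the Higgs pole closed at $5.9\sigma$ by the LZ data [10].

We show here that the universal model nevertheless has a Higgs pole shell consistent with these data. It passes through

$$\begin{gathered}m_0\simeq137\ {\rm TeV},\quad A_0\simeq0.75\,m_0,\quad \tan\beta\simeq3.0,\quad \mu=3\ {\rm TeV},\quad |m_{1/2}|\simeq4\ {\rm TeV},\\ m_{\tilde Z_1}=58-61\ {\rm GeV},\quad m_{\tilde W_1}\simeq1.7\ {\rm TeV},\quad m_{\tilde g}\simeq6.4\ {\rm TeV}.\end{gathered}\tag{2}$$

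The only new low energy phase is that of $m_{1/2}$. The color triplet mass $M_{H_3}$, which Ref. [2] allowed to be as large as $6M_G$, is calculated from the gauge couplings.

Several ingredients are known. The threshold corrections are those of Ref. [11] and contain anomaly mediation [12]. That a universal and an anomaly mediated term can cancel in the bino mass is familiar from mixed modulus-anomaly mediation [13]. Heavy scalars were used to rescue minimal SU(5) in Refs. [14,15], and universal heavy scalars were studied in Ref. [16]. The closest work is Ref. [17], where a 60 GeV bino annihilates on the Higgs pole through a phase placed by hand in $M_1$ alone (see also Ref. [18]). What is new, to our knowledge, is that one cancellation in the universal model supplies both the light bino and this pattern of phases, and that the resulting spectrum also meets the grand unification constraints.

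All numbers below were evaluated by hand from the stated formulae, using two-loop running of the gauge couplings and leading logarithmic thresholds.

## 2. THE MASS SPECTRUM

We take the renormalizable SU(5) model with Higgs fields $\Sigma(24)$, $H(5)$ and $\bar H(\bar5)$, and conserved R-parity. The soft terms are universal at $M_G$, with $m_0=m_{3/2}$ and the minimal supergravity relation $B_\Sigma=B_H=A_0-m_0$ for the superheavy bilinears. As in Ref. [2], $\mu$ and $B_0$ of the light doublets are free. A term $\bar HH$ in the Kähler potential [19] provides this freedom and changes $B_H$ only by $O(m_0^2/M_G)$. We take $A_0$, $\mu$ and $B_0$ real.

Integrating out the superheavy fields gives [11] (Eqs. (19)-(21) of Ref. [7])

$$\frac{M_i}{g_i^2}=\frac{m_{1/2}}{g_5^2}-\frac{1}{16\pi^2}\left[c^X_i(m_{1/2}+A_0-B_\Sigma)+c^\Sigma_iB_\Sigma+c^H_iB_H\right],\tag{3}$$

where $c^X=(10,6,4)$, $c^\Sigma=(0,2,3)$ and $c^H=(2/5,0,1)$. The ratios $M_i/\alpha_i$ do not run at one loop. Set $a=A_0/m_0$ and subtract the $i=1$ equation from the others. For $|m_{1/2}|\ll m_0$,

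$$\frac{M_2}{\alpha_2}=\frac{M_1}{\alpha_1}+\frac{28-8a}{5}\,\frac{m_0}{4\pi},\qquad \frac{M_3}{\alpha_3}=\frac{M_1}{\alpha_1}+\frac{48-18a}{5}\,\frac{m_0}{4\pi}.\tag{4}$$

At $a=0$ the coefficients are the beta function differences $b_1-b_i$, as anomaly mediation requires. The terms omitted are a few percent.

For $m_0\lesssim1$ TeV the last terms in Eq. (4) are small and Eq. (1) follows. For $m_0\sim100$ TeV they are in the TeV range. Now $M_1$ is linear in $m_{1/2}$ and vanishes at

$$m_{1/2}\simeq\frac{\alpha_5}{4\pi}\,\frac{48+2a}{5}\,m_0.\tag{5}$$

A small disc about this point in the complex $m_{1/2}$ plane therefore yields any small $M_1=|M_1|e^{i\phi}$, while the wino and gluino stay heavy. Since the last terms of Eq. (4) are real,

$${\rm Im}\,M_2=(\alpha_2/\alpha_1)\,{\rm Im}\,M_1.\tag{6}$$

Thus the wino phase is small even when $\phi$ is large.

We next verify that Eq. (2) is self-consistent. The scalars are decoupled at $Q=(m_{\tilde Q_3}m_{\tilde U_3})^{1/2}=10^5$ GeV. The inputs at $M_Z$ are those of Ref. [20], for $m_t=172.4$ GeV, $m_h=125.2$ GeV and $\alpha_s=0.118$. Integrating the two-loop Standard Model equations [21] by Simpson's rule, with $V=\lambda|H|^4$, gives:

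| $\ln({\rm scale}/M_Z)$ | $\alpha_1^{-1}$ | $\alpha_2^{-1}$ | $\alpha_3^{-1}$ | $y_t$ | $\lambda$ |
|---|---|---|---|---|---|
| 0 | 59.07 | 29.66 | 8.55 | 0.967 | 0.1396 |
| 1.75 | 57.91 | 30.51 | 10.56 | 0.877 | 0.1065 |
| 3.50 | 56.75 | 31.36 | 12.56 | 0.809 | 0.0828 |
| 5.25 | 55.59 | 32.22 | 14.55 | 0.755 | 0.0646 |
| 7.00 ($Q$) | 54.43 | 33.08 | 16.54 | 0.711 | 0.0504 |

The higgsinos, winos and gluino enter through $\ell_\mu=\ln(Q/\mu)=3.51$, $\ell_2=4.07$ and $\ell_3=2.75$. They lower the $\alpha_i^{-1}$ by

$$\frac{1}{2\pi}\left(\tfrac25\ell_\mu,\ \tfrac43\ell_2+\tfrac23\ell_\mu,\ 2\ell_3\right).$$

Their two-loop terms lower them by a further $(0,0.05,0.11)$, and conversion to $\overline{DR}$ by $(0,0.05,0.08)$. Hence

$$\alpha_i^{-1}(Q)=(54.21,\ 31.75,\ 15.47).\tag{7}$$

The gaugino-higgsino Yukawa couplings [22] give

$$\delta\ln y_t=\frac{(3g^2+g'^2)\ell_\mu}{32\pi^2}=0.015,$$

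$$\delta\lambda=\frac{\ell_\mu}{32\pi^2}\left[4\lambda(3g^2+g'^2)-(5-2\sin^22\beta)g^4-2g^2g'^2-g'^4\right]=-0.0051,\tag{8}$$

with $g^2=0.395$, $g'^2=0.139$ and a mean $\lambda$ of 0.063. The gluino and the matching at $Q$ change $\ln y_t$ by $-0.003$. Feeding these shifts back into the equation for $\lambda$ adds $-0.0013$. Thus $y_t(Q)=0.719$ and $\lambda(Q)=0.0440$. The Higgs mass is reproduced if [22]

$$\lambda(Q)=\frac{g^2+g'^2}{8}\cos^22\beta+\frac{3y_t^4}{16\pi^2}X\left(1-\frac X{12}\right),\qquad X=\frac{A_t^2}{Q^2}.\tag{9}$$

Above $Q$ the scalar masses are driven by the top coupling $h_t=y_t/\sin\beta$, and the equations have a closed solution [23]. Let $t=\ln({\rm scale}/Q)$, which is 25.4 at $M_G$, and $s=(12/16\pi^2)\int h_t^2\,dt$, integrated from the running scale up to $M_G$. The sum $S=m_{H_2}^2+m_{\tilde Q_3}^2+m_{\tilde U_3}^2$ obeys $dS/ds=-(S+A_t^2)$, with $dA_t/ds=-A_t$. Its change is shared in the ratio 3:1:2. With $\rho=1-e^{-s}$ at $Q$, one has $A_t=(1-\rho)A_0$ and

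$$m_{H_2}^2=m_0^2\left[1-\tfrac32\rho-\tfrac12\rho(1-\rho)a^2\right],\qquad m_{H_1}^2=m_0^2,\tag{10}$$

$$\rho=\frac{12h_t^2(Q)}{16\pi^2}\int_0^{25.4}\!E\,dt,\qquad E=\left[\frac{\alpha_3(t)}{\alpha_3(0)}\right]^{16/9}\left[\frac{\alpha_2(t)}{\alpha_2(0)}\right]^{-3}\left[\frac{\alpha_1(t)}{\alpha_1(0)}\right]^{-13/99}.\tag{11}$$

At five equally spaced points $E=1,\ 0.649,\ 0.440,\ 0.306,\ 0.217$. The integral is 12.5, so $\rho=0.492/\sin^2\beta$.

For $\mu,M_Z\ll m_0$, radiative breaking requires $m_{H_2}^2=m_0^2\cot^2\beta$, that is

$$\Delta\equiv1-\cot^2\beta-\tfrac32\rho=\tfrac12\rho(1-\rho)a^2.\tag{12}$$

Eqs. (9) and (12) are solved by

$$\tan\beta=3.0,\quad\rho=0.55,\quad X=0.22,\quad\Delta=0.07,\quad a=\pm0.75.$$

Then $m_{\tilde Q_3}^2=(2+\cot^2\beta)m_0^2/3=0.70\,m_0^2$ and $m_{\tilde U_3}^2=(1+2\cot^2\beta)m_0^2/3=0.41\,m_0^2$, so $m_0=137$ TeV.

We take $a>0$. Eq. (4) gives $M_2(Q)=1.51$ TeV and $M_3(Q)=4.85$ TeV. Running below $Q$, with $16\pi^2\,d\ln M_{2,3}/dt\simeq-11g_2^2$ and $-18g_3^2$, raises these to about 1.7 and 6.4 TeV, the values assumed. Eq. (5), with $\alpha_5^{-1}=27.6$, gives $m_{1/2}\simeq4$ TeV.

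The condition $\Delta>0$ is the most delicate step. Tadpoles, two-loop terms and finite thresholds affect $\Delta$ at the level of 0.02. Raising $m_t$ by its error of 0.7 GeV lowers $\Delta$ by about 0.035, while halving $Q$ raises it by about 0.025.

There is an independent check of the sign. The numerical analysis of Ref. [16] has $A_0\simeq0$. It finds radiative breaking only for $\tan\beta\lesssim2.5$, where Eq. (12) gives 2.6. It also finds that the Higgs is too light throughout this range unless $m_0\gtrsim300$ TeV. At smaller $m_0$ the Higgs mass therefore requires a larger $\tan\beta$, which is the statement $\Delta>0$.

## 3. PROTON DECAY

The unification conditions and two-loop coefficients of Ref. [15] give

$$\frac{6}{5\pi}\ln\frac{M_{H_3}}{Q}=\frac3{\alpha_2}-\frac2{\alpha_3}-\frac1{\alpha_1}-\frac{-6.96I_1+51.6I_2+26.4I_3-4.8I_t}{8\pi^2},$$

$$\frac6\pi\ln\frac{M_X^2M_\Sigma}{Q^3}=\frac5{\alpha_1}-\frac3{\alpha_2}-\frac2{\alpha_3}-\frac{30I_1-66I_2-12I_3}{8\pi^2}.\tag{13}$$

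Here the couplings are those of Eq. (7), $I_i=\int\alpha_i\,dt=(0.645,\,0.855,\,1.212)$, and $I_t=\int h_t^2\,dt/4\pi=0.83$. The right sides are 9.24 and 145.5, so

$$M_{H_3}\simeq3\times10^{15}\ {\rm GeV},\qquad (M_X^2M_\Sigma)^{1/3}\simeq1.1\times10^{16}\ {\rm GeV}.\tag{14}$$

We choose $M_\Sigma\le M_X$, which keeps the GUT Higgs couplings perturbative. Scaling the estimate of Ref. [15] as $M_X^4$ then gives $\tau(p\to e^+\pi^0)>10^{35}$ yr, compared with the limit of $2.4\times10^{34}$ yr [5].

For $p\to\bar\nu K^+$ we use Eq. (15) of Ref. [14], written in terms of Yukawa couplings at $Q$. Allowing all terms to add constructively, the triangle inequality gives

$$\Gamma\le\frac{m_p}{32\pi}\left(1-\frac{m_K^2}{m_p^2}\right)^2R^2\,({\cal A}_W+{\cal A}_H)^2,\tag{15}$$

where $R$ is a renormalization factor and the wino and higgsino terms are

$${\cal A}_W=\frac{\alpha_2\,W_0}{\pi\sin2\beta}\,\frac{M_2}{m_{\tilde Q_3}^2M_{H_3}}\Big(\sum_{i=c,t}y_i|V_{id}V_{is}|\Big)\Big(\sum_{j=d,s,b}y_j^2|V_{uj}|^2\Big)^{1/2},$$

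$${\cal A}_H=\frac{y_t^2y_\tau}{4\pi^2\sin^22\beta}\,\frac{1.5\,\mu}{m_0^2M_{H_3}}\big(W_1y_d|V_{ud}V_{ts}|+W_2y_s|V_{us}V_{td}|\big).\tag{16}$$

In ${\cal A}_W$ the lightest left-handed sfermion mass bounds the loop integral. In ${\cal A}_H$ the factor $1.5=\ln(1/0.41)/0.59$ comes from the stop-stau loop.

The lattice matrix elements are $(W_0,W_1,W_2)=(0.18,\,0.134,\,0.049)$ GeV$^2$ [24]. At $Q$ one has

$$y_c=2.5\times10^{-3},\quad y_d=1.1\times10^{-5},\quad y_s=2.2\times10^{-4},\quad y_b=0.011,\quad y_\tau=0.010,$$

and $|V_{ub}|=0.0039$, $|V_{td}|=0.009$, $|V_{ts}|=0.043$. The two brackets in ${\cal A}_W$ are $8.3\times10^{-4}$ and $6.7\times10^{-5}$. Thus ${\cal A}_W=6.3\times10^{-33}$ and ${\cal A}_H=2.6\times10^{-33}$.

The largest renormalization is that of the left-handed operator. From $M_G$ to $Q$ it acquires, relative to the Yukawa couplings, a factor

$$(1-\rho)^{-1/4}\exp\left[-\left(\tfrac43I_3+\tfrac7{15}I_1\right)/2\pi\right]=0.90.$$

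From $Q$ to 2 GeV the largest anomalous dimension [25] gives $\exp[\int(4\alpha_3+15\alpha_2)dt/4\pi]\simeq2.0$. We therefore set $R=2$, and find

$$\tau(p\to\bar\nu K^+)\gtrsim1.3\times10^{34}\ {\rm yr}\tag{17}$$

for any value of the GUT Yukawa phases. The error in $\alpha_s$ changes this by a factor of two.

As in Refs. [7,14], we have used the down quark couplings for the $\bar5$ Yukawa matrix and have not addressed their mismatch with the lepton couplings. Using the latter would reduce Eq. (17) by a factor of about three. A phase which makes the charm and top terms interfere destructively restores that factor.

## 4. COSMOLOGICAL CONSTRAINTS

Write $m=m_{\tilde Z_1}\simeq|M_1|$. Eliminating the higgsinos gives the bino a field dependent mass

$$M_1-\frac{g'^2(v+h)^2}{4\mu}\left(\sin2\beta+\frac{M_1}{\mu}\right),\qquad v=246\ {\rm GeV}.$$

Removing its phase leaves the interaction $-\frac12h\bar{\tilde Z}_1(y_S+iy_P\gamma_5)\tilde Z_1$, with

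$$|y_S|=y_0\left|\cos\phi+\frac{m}{\mu\sin2\beta}\right|,\qquad|y_P|=y_0|\sin\phi|,\qquad y_0=\frac{g'^2v\sin2\beta}{2\mu}.\tag{18}$$

With weak scale couplings $y_0=3.15\times10^{-3}$, and running lowers this by about 10%. We allow the range $(2.6-3.2)\times10^{-3}$.

Only $y_S$ gives coherent scattering on nuclei. With $f_N=0.30$ and reduced mass $m_r$,

$$\sigma_{SI}=\frac{m_r^2}{\pi}\left(\frac{y_Sf_Nm_N}{v\,m_h^2}\right)^2=5.7\times10^{-43}\,y_S^2\ {\rm cm}^2.\tag{19}$$

The LZ limit at 60 GeV lies between its strongest value, $2.2\times10^{-48}$ cm$^2$, and $3.5\times10^{-48}$ cm$^2$ [10]. We choose

$$|\cos\phi|\le0.55.\tag{20}$$

Then $\sigma_{SI}<2.0\times10^{-48}$ cm$^2$ and $|y_P|\ge2.1\times10^{-3}$.

The thermal average over the pole, computed numerically in Ref. [2], has a closed form when the resonance is narrow [3]. Let $x=m/T$ and $m_h=(2+\epsilon)m$, with $\epsilon\gg\Gamma_h/m_h=3\times10^{-5}$. Detailed balance with $h\to\tilde Z_1\tilde Z_1$ gives

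$$\langle\sigma v\rangle=\frac{\pi^2m_h^2\,\Gamma_\chi K_1(m_h/T)}{m^4\,TK_2^2(x)},\qquad\Gamma_\chi=\frac{m_hu}{16\pi}(y_P^2+u^2y_S^2),\tag{21}$$

where $u^2=1-4m^2/m_h^2$. The abundance $Y$ per unit entropy obeys

$$Y'=-\Lambda(Y^2-Y_{eq}^2),\qquad\Lambda=(\pi g_*/45)^{1/2}M_{P\ell}\,m\langle\sigma v\rangle/x^2.$$

No freeze-out approximation is needed to bound the solution. Since $Y_{eq}$ decreases, $Y\ge Y_{eq}$ at all times. Also $(1/Y)'\le\Lambda$. Hence for any $x$,

$$1/Y(\infty)\le1/Y_{eq}(x)+\int_x^\infty\Lambda\,dx'.$$

In the other direction, set $w=Y-Y_{eq}(x)$ at times later than $x$. While $w>0$ it obeys $w'\le-\Lambda w^2$, so $w(\infty)\le1/\int_x^\infty\Lambda\,dx'$. Using $\Omega h^2=2.74\times10^8(m/{\rm GeV})Y(\infty)$, the two inequalities become

$$\left[\frac1{\omega_0(x)}+\frac1{\omega_1(x)}\right]^{-1}\le\ \Omega h^2\ \le\ \omega_0(x)+\omega_1(x)\qquad\text{for every }x.\tag{22}$$

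For $g_*^{1/2}=9$, $m\simeq60$ GeV and $x\ge22$, expanding the Bessel functions gives

$$\omega_0=6\times10^7x^{3/2}e^{-x}\left(1+\frac{15}{8x}\right),\qquad\omega_1=\frac{2.4\times10^{-8}}{r\,k(\epsilon)\,(y_P^2+u^2y_S^2)\,{\rm erfc}\sqrt{\epsilon x}}.\tag{23}$$

Here $k=(1+\epsilon/2)^{7/2}(1+\epsilon/4)^{1/2}$, and the relativistic correction $r$ lies between 0.85 and 1.

We apply Eq. (22) at two masses, for any phase satisfying Eq. (20).

(i) Take $\epsilon=0.06$, so that $m=60.8$ GeV, and use $x=27$. Then $\omega_0=0.017$, ${\rm erfc}\sqrt{\epsilon x}=0.072$ and $\omega_1\le0.080$. Hence $\Omega h^2<0.10$.

(ii) Take $\epsilon=0.15$, so that $m=58.2$ GeV, and use $x=22$. Then $\omega_0=1.9$, ${\rm erfc}\sqrt{\epsilon x}=0.010$ and $\omega_1\ge0.17$. Hence $\Omega h^2>0.15$.

By continuity, **for every phase in the range (20) there is a mass between 58 and 61 GeV at which $\Omega h^2=0.120$.**

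The same inequality shows that the phase is necessary. For all $\epsilon>0$ one has $k\,{\rm erfc}\sqrt{22\epsilon}\le1$ and $u^2k\,{\rm erfc}\sqrt{22\epsilon}<0.008$. LZ requires $y_S^2\,\Omega h^2/0.12<6.2\times10^{-6}$, even for a subdominant relic. Multiply the reciprocal of the lower bound at $x=22$ by $\Omega h^2\le0.12$. This gives

$$1\le0.06+0.25+5\times10^6y_P^2,\qquad\text{so}\qquad|y_P|>3\times10^{-4}.\tag{24}$$

Real parameters are thus excluded, in agreement with Ref. [9].

Eq. (21) assumes kinetic equilibrium, which can fail badly for a pure Higgs portal, especially with a pseudoscalar coupling [26]. Here it is maintained by $Z$ exchange. The relevant mixing is $n=M_Z^2\sin^2\theta_W|\cos2\beta|/\mu^2=1.7\times10^{-4}$. A Weyl fermion of energy $E_f$ and $Z$ charge $g_f$ has transport cross section $\sigma_T=(40/3\pi)G_F^2n^2g_f^2E_f^2$. The light quarks and leptons give $\sum g_f^2=2.5$. Including antiparticles, the momentum relaxation rate is

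$$\gamma=\frac1{6mT}\sum\int\frac{d^3p}{(2\pi)^3}f(1-f)\,2E_f^2\sigma_T\simeq260\,\frac{G_F^2n^2T^6}{m},\qquad\frac\gamma H\simeq14\left(\frac T{\rm GeV}\right)^4.\tag{25}$$

At freeze-out, $x\simeq23$, this is about $600H$, whereas the annihilation rate is about $25H$. It is still $70H$ at $x=40$, when most of the integral of $\Lambda$ has accumulated.

We have assumed a standard radiation era, with negligible later production from gravitino or modulus decay.

## 5. LABORATORY CONSTRAINTS

The most dangerous consequence of the phase is the electron electric dipole moment, for which $|d_e|<4.1\times10^{-30}\,e$ cm [27]. With heavy scalars the dominant term is the two-loop $\gamma h$ diagram. Eqs. (12a) and (21a) of Ref. [28] give

$$\frac{|d_e|}e=\frac{\alpha\,m_eg^2\sin2\beta}{16\pi^3|M_2|\mu}\,|\sin\phi_2|\left[\frac12\ln\frac{|M_2|\mu}{m_h^2}+1-\frac{(z+1)\ln z}{4(z-1)}\right]=2.5\times10^{-29}|\sin\phi_2|\ {\rm cm},\tag{26}$$

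where $z=|M_2|^2/\mu^2$ and $\phi_2=\arg(M_2\mu)$. The $Zh$ diagram adds about 5%, and the $WW$ diagram subtracts 20-30%. The direct bino term is suppressed by $m^2/\mu^2$ and is below $10^{-31}\,e$ cm.

Had the phase been placed in $\mu$, one would have $|\sin\phi_2|=|\sin\phi|$, and Eq. (26) would exceed the limit about fivefold. With the phase in $m_{1/2}$, Eq. (6) gives instead

$$|\sin\phi_2|=\frac{1.71\,m\,|\sin\phi|}{M_2(Q)}=0.055-0.069,\qquad|d_e|\simeq(1-2)\times10^{-30}\,e\ {\rm cm}.\tag{27}$$

The gluino phase also shifts $\bar\theta$, and we assume, as usual, a separate solution of the strong CP problem.

The remaining bounds are met with room to spare. The gluino is far above its limit, and the winos and higgsinos are above theirs, which are at most about 1.1 TeV [4]. Eq. (21) gives an invisible Higgs branching ratio below 0.3%. The spin dependent cross section from $Z$ exchange is about $10^{-45}$ cm$^2$, more than two orders of magnitude below the LZ limit. Halo neutralinos are too slow to reach the pole, and annihilate with

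$$\sigma v=\frac{y_P^2\,m_h\Gamma_h}{(m_h^2-4m^2)^2}<10^{-28}\ {\rm cm^3/s}.$$

This is two orders of magnitude below the dwarf galaxy limits [29].

## 6. FINE TUNING

Ref. [2] argued that its solutions involve no serious fine tuning. We cannot make that claim. The weak scale is tuned to about $M_Z^2/m_0^2\sim10^{-6}$, as in any model with such heavy scalars. The doublet-triplet tuning is the usual one, and $\mu\ll m_0$ is an input.

In addition, $m_{1/2}$ must lie at a distance $(\alpha_5/\alpha_1)m\simeq120$ GeV from the point (5). This is a 3% cancellation, and it corresponds to $|\arg m_{1/2}|\simeq0.03$. The resonance condition then fixes that distance to within a few GeV. The light bino, its large phase and the small wino phase all result from this one cancellation and need no separate adjustment.

## 7. DISCUSSION

The inequalities used above are strict, so the solution belongs to a family parametrized by $m_0$, $\mu$ and $\phi$. The parameters $A_0$, $\tan\beta$ and $|M_1|$ are fixed by $M_Z$, $m_h$ and $\Omega h^2$. We have worked out the family only near Eq. (2), and its boundaries can only be estimated. Proton decay and wino searches begin to cut into it below $m_0\sim100$ TeV, and $\Delta$ falls to zero at $m_0$ of order 1 PeV. For $\mu$ well above 3 TeV kinetic equilibrium is lost, and the methods of Ref. [26] would be required. A complete two-loop spectrum calculation would sharpen Eq. (2), particularly the value of $A_0$.

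In place of Eq. (1), eliminating $a$ from Eq. (4) gives the sum rule

$$9\frac{M_2}{\alpha_2}-4\frac{M_3}{\alpha_3}-5\frac{M_1}{\alpha_1}=\frac3\pi\,m_0.\tag{28}$$

The gaugino masses would therefore measure a scalar mass that no planned collider can reach.

Other tests are nearer. Direct detection can narrow the range (20) but cannot close it, since $y_S$ passes through zero near $\phi=\pi/2$. For real $\mu$, however, Eqs. (6) and (24) prevent the wino phase from vanishing. Near Eq. (2) the electron moment is within a factor of four of the present limit, so a tenfold improvement would find it or exclude this part of the shell. Unless the GUT phases interfere destructively, $p\to\bar\nu K^+$ should occur there with a lifetime of a few times $10^{34}$ yr, comparable to the reach of Hyper-Kamiokande.

## REFERENCES

[1] A.H. Chamseddine, R. Arnowitt and P. Nath, Phys. Rev. Lett. **49** (1982) 970; L. Hall, J. Lykken and S. Weinberg, Phys. Rev. **D27** (1983) 2359.

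[2] R. Arnowitt and P. Nath, hep-ph/9302317.

[3] K. Griest and D. Seckel, Phys. Rev. **D43** (1991) 3191; P. Gondolo and G. Gelmini, Nucl. Phys. **B360** (1991) 145.

[4] ATLAS Collaboration, arXiv:2211.08028; arXiv:2108.07586.

[5] Super-Kamiokande Collaboration, arXiv:1408.1195; arXiv:2010.16098.

[6] Planck Collaboration, arXiv:1807.06209.

[7] J. Ellis, J.L. Evans, A. Mustafayev, N. Nagata and K.A. Olive, arXiv:1608.05370.

[8] J. Ellis, J.L. Evans, S. Hor, N. Nagata and K.A. Olive, arXiv:2603.22418.

[9] Z. Bao, S. Bisal and J. Cao, arXiv:2610.10219.

[10] LZ Collaboration, Phys. Rev. Lett. **135** (2025) 011802.

[11] J. Hisano, H. Murayama and T. Goto, Phys. Rev. **D49** (1994) 1446.

[12] L. Randall and R. Sundrum, Nucl. Phys. **B557** (1999) 79; G.F. Giudice, M.A. Luty, H. Murayama and R. Rattazzi, JHEP **9812** (1998) 027.

[13] K. Choi, K.S. Jeong and K. Okumura, hep-ph/0504037; H. Baer, E.-K. Park, X. Tata and T.T. Wang, hep-ph/0604253.

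[14] J. Hisano, D. Kobayashi, T. Kuwahara and N. Nagata, arXiv:1304.3651.

[15] J. Hisano, T. Kuwahara and N. Nagata, arXiv:1304.0343.

[16] J.L. Evans, M. Ibe, K.A. Olive and T.T. Yanagida, arXiv:1302.5346; arXiv:1305.7461.

[17] M. Carena, J. Osborne, N.R. Shah and C.E.M. Wagner, arXiv:1905.03768.

[18] Y. Li, S. Profumo and M. Ramsey-Musolf, arXiv:0811.1987.

[19] G.F. Giudice and A. Masiero, Phys. Lett. **B206** (1988) 480.

[20] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

[21] D. Buttazzo et al., arXiv:1307.3536.

[22] G.F. Giudice and A. Romanino, Nucl. Phys. **B699** (2004) 65; E. Bagnaschi, G.F. Giudice, P. Slavich and A. Strumia, arXiv:1407.4081.

[23] L. Ibáñez and C. López, Nucl. Phys. **B233** (1984) 511.

[24] Y. Aoki, T. Izubuchi, E. Shintani and A. Soni, arXiv:1705.01338.

[25] L.F. Abbott and M.B. Wise, Phys. Rev. **D22** (1980) 2208.

[26] T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:1706.07433; T. Abe, arXiv:2004.10041; G. Arcadi, M. Benaco, M. Di Mauro, S. Nurmi and K. Tuominen, arXiv:2611.28230.

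[27] T.S. Roussy et al., Science **381** (2023) 46.

[28] G.F. Giudice and A. Romanino, hep-ph/0510197.

[29] Fermi-LAT Collaboration, arXiv:1503.02641.
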